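\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Nm}{\mathcal N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\baselineskip=17pt

\title{On sums of seven rational fourth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that for $s\geqslant5$ a positive rational number is a sum of $s$
rational fourth powers unless a congruence modulo $16$ forbids it. We prove this for
every $s\geqslant7$, apart from the last two permitted residue classes. In particular:
(i) Every positive integer congruent to $1,2,3,4$ or $5$ modulo $16$ is a sum of seven
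fourth powers of rational numbers.
(ii) If $p\equiv1\pmod 8$ is a prime, then $2p$ is a sum of six such powers.
The proofs impose two linear restrictions, which turn the quartic form into a ternary
quadratic form, and then use the arithmetic of Ch\^atelet surfaces.
\end{abstract}

\maketitle

\section{Introduction}

In 1939 H. Davenport \cite{Da} proved that every large integer is a sum of sixteen fourth
powers. What prevents a smaller number is the behaviour of fourth powers modulo $16$, and an
obstruction of this kind persists when rational summands are allowed. For $r\in\Q_2^\times$
there is a unique $e\in\Z$ with $16^er\in\Z_2\setminus16\Z_2$. We define
$j(r)\in\{1,\ldots,15\}$ by
$$16^er\equiv j(r)\pmod{16}.$$
Since odd fourth powers are congruent to $1$ modulo $16$, at least $j(r)$ fourth powers are
needed to represent $r$ over $\Q_2$. When $s\geqslant5$, the equation
\begin{equation}\label{1.1}
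x_1^4+\cdots+x_s^4=r
\end{equation}
is soluble over $\Q_p$ for every odd prime $p$. The Hasse principle expected for smooth Fano
hypersurfaces of dimension at least three (see J.-L. Colliot-Th\'el\`ene \cite{CT}) thus
predicts the following solution of Waring's problem for rational fourth powers.
\medskip

\noindent{\bf Conjecture.} Let $s\geqslant5$. Every rational number $r>0$ with
$j(r)\leqslant s$ is a sum of $s$ fourth powers of rational numbers.
\medskip

Progress on this conjecture has come from the circle method. R. C. Vaughan \cite{V} showed
that all large integers congruent to one of $1,\ldots,12$ modulo $16$ are sums of twelve
fourth powers, and K. Kawada and T. D. Wooley \cite{KW} showed that eleven suffice for the
classes $1,\ldots,10$. Multiplying $r$ by a suitable large fourth power gives the corresponding
statements about \eqref{1.1}. For recent analytic work on fourth powers, see X. Wang and
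L. Zhao \cite{WZ}. One may hope to save a further summand by treating the common denominator
as a variable, but we know of no earlier result that covers a whole class $j(r)=j$ with fewer
than ten summands.

In this paper we reduce the number to seven. Our first theorem concerns two families for
which even fewer summands are enough. The second one contains the main result.

\begin{theorem}\label{Th1.1}
{\rm (i)} Let $N$ be a positive rational number which is not a square. Suppose that
$j(2N)\in\{2,4\}$, and that $4\mid\ord_pN$ for every prime $p\equiv3\pmod4$. Then $2N$ is a
sum of six rational fourth powers.

{\rm (ii)} If $\rho\equiv7\pmod8$ is a positive integer, then $\rho^2$ is a sum of five
rational fourth powers.
\end{theorem}

\begin{remark}
Under the linear restriction $x_3=x_1-x_2$, the sum $x_1^4+x_2^4+x_3^4$ is twice a square:
\begin{equation}\label{1.2}
(a+b)^4+(a-b)^4+(2b)^4=2(a^2+3b^2)^2.
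\end{equation}
This classical identity is also the basis of \cite{KW} and of the work of J. B. Friedlander and
Wooley \cite{FW}. Here it leads to pencils of conics with six singular fibres, of the kind
studied by P. Swinnerton-Dyer \cite{SD}.
\end{remark}

\begin{theorem}\label{Th1.2}
{\rm (i)} Every positive rational number $r$ is a sum of
$$\max\{7,\ j(r)+2\}$$
rational fourth powers. In other words, the conjecture holds whenever $s\geqslant7$ and
$j(r)\leqslant s-2$.

{\rm (ii)} Let $F\in\Z[u,z]$ be a binary quartic form which is irreducible over $\Q$. Suppose
that no odd prime divides all values of $F$ on $\Z^2$, that one of these values is positive,
and that one of them is a nonzero integer $n$ with $j(n)\in\{2,4\}$. Then the equation
$$x_1^4+x_2^4+x_3^4+x_4^4+x_5^4+x_6^4=F(u,z)$$
has integer solutions with infinitely many different ratios $u:z$.
\end{theorem}

\begin{remark}
By \eqref{1.2}, two linear restrictions turn a sum of seven fourth powers into the ternary
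quadratic form $2x^2+2y^2+U^2$, where $x$ and $y$ are norms from $\Q(\sqrt{-3})$ and $U$ is a
square. We meet these three conditions by repeated use of the theorem of
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} on Ch\^atelet surfaces. Certain
squares $r$ escape this argument, and they are covered by Theorem \ref{Th1.1}(ii).
\end{remark}

Theorem \ref{Th1.2} produces zeros of quartic forms in eight variables. This is the square-root
barrier for the circle method: the expected number $B^4$ of zeros in a box of side $B$ is only
the square root of the number of points in the box. The positive integers $r$ with
$j(r)\leqslant5$ have density $1/3$, while those which are locally sums of seven fourth powers
have density $7/15$. We do not prove the whole conjecture. Our method misses the classes
$j(r)\in\{s-1,s\}$, because three integers with $x_3=x_1-x_2$ cannot all be odd, and for
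$s\in\{5,6\}$ it gives only Theorem \ref{Th1.1} and Theorem \ref{Th1.2}(ii).

Section 2 contains the results on norms and conics that we need. Sections 3 and 4 are devoted
to Theorems \ref{Th1.1} and \ref{Th1.2}.

\section{Some preparations}

The letter $v$ denotes a place of $\Q$, and $(\cdot,\cdot)_v$ is the Hilbert symbol. For a
non-square $c\in\Q^\times$ and a field $k\supseteq\Q$, put
$$\Nm_c(k)=\{x^2-cy^2:\ x,y\in k\}\setminus\{0\}.$$
This is a group containing the nonzero squares, and $a\in\Nm_c(\Q_v)$ if and only if
$(c,a)_v=1$. If $p$ is odd and $c$ is a $p$-adic unit, then $\Nm_c(\Q_p)$ contains every element
of even order. The group $\Nm_{-3}(\Q_2)$ consists exactly of the elements of even order. By
the Hasse--Minkowski theorem, a rational number lies in $\Nm_c(\Q)$ if it lies in every
$\Nm_c(\Q_v)$.

Points of $\PP^1(\Q)$ and $\PP^1(\Q_p)$ are represented by primitive integral vectors. Changing
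the representative multiplies the value of a binary form of even degree by a square, and that
of a quartic form by a fourth power. Hence all the conditions below depend only on the point.

\begin{lemma}[{\cite[Chapter III, Theorem 4]{Se73}}]\label{Lem2.1}
Let $c\in\Q^\times$, and let $a_v\in\Q_v^\times$ be given for every $v$. Suppose that
$(c,a_v)_v=1$ for almost all $v$ and that $\prod_v(c,a_v)_v=1$. Then there is
$\lambda\in\Q^\times$ with $(c,\lambda a_v)_v=1$ for all $v$.
\end{lemma}

We need Hilbert's irreducibility theorem in the following form.

\begin{lemma}[{\cite[Chapter 3]{Se92}}]\label{Lem2.2}
Let $D$ be a curve isomorphic to $\PP^1$ over $\Q$, let $E$ be a number field, and let
$\varphi\in E(D)$ have a simple zero. For any finite set $\Sigma$ of places, the points
$x\in D(\Q)$ at which $\varphi(x)$ is defined and is not a square in $E$ are dense in
$\prod_{v\in\Sigma}D(\Q_v)$.
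\end{lemma}

From now on $f$ denotes a binary quartic form over $\Q$, given together with a factorization of
one of two types: either $f=f_1$ is irreducible, or $f=f_1f_2$ with $f_1,f_2$ non-proportional
irreducible quadratic forms. We call $\xi\in\PP^1(k)$ {\it $c$-admissible} if
$f_i(\xi)\in\Nm_c(k)$ for each factor $f_i$. Over $\Q_v$ this is an open condition.

\begin{lemma}[\cite{CCS,CSS}]\label{Lem2.3}
Suppose that a $c$-admissible point $\xi_v\in\PP^1(\Q_v)$ is given for every $v$, and let
$\Sigma$ be a finite set of places. Then there is a $c$-admissible point $\xi\in\PP^1(\Q)$
arbitrarily close to $\xi_v$ for all $v\in\Sigma$.
\end{lemma}

\begin{proof}
This is a restatement of \cite[Theorem 8.11]{CSS}, according to which the rational points of the
Ch\^atelet surface $x^2-cy^2=f$ are dense in its Brauer--Manin set. Modulo constants, the Brauer
group of the surface is trivial if $f$ is irreducible, and is generated by the quaternion
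algebra $(c,f_1)$ otherwise. So the $\xi_v$ lift to a point of the Brauer--Manin set, and we
obtain $\xi$ with $f(\xi)\in\Nm_c(\Q)$.

In the reducible case, enlarge $\Sigma$ beforehand so that it contains $2$ and $\infty$, and so
that outside $\Sigma$ the forms $f_i$ are integral while $c$ and the resultant of $f_1,f_2$ are
units. Then each $f_i(\xi)$ is a norm at $v\in\Sigma$ by continuity. At $p\notin\Sigma$ one of the
$f_i(\xi)$ is a unit and their product is a norm, so both are norms.
\end{proof}

By moving $\xi_\infty$ slightly, we can also make $\xi$ avoid any given finite set.

Next we construct conics all of whose rational points give admissible points. Let $\xi,\xi'$
be distinct $c$-admissible points of $\PP^1(\Q)$. For a binary form $\phi$ we abbreviate
$\phi(t\xi+\xi')$ to $\phi(t)$. Write
$$f(t)=a_4t^4+a_3t^3+a_2t^2+a_1t+a_0,$$
so that $a_4=f(\xi)$ and $a_0=f(\xi')$ belong to $\Nm_c(\Q)$. Choose $\nu,\mu\in\Q$ with
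\begin{equation}\label{2.1}
\nu^2-c\mu^2=a_0a_4,\qquad\mu\ne0,
\end{equation}
and put
\begin{align*}
A(t)&=a_0+\tfrac12a_1t-\nu t^2,\\
h(t)&=c\mu^2t^2-(\nu a_1+a_0a_3)t+\tfrac14a_1^2-2\nu a_0-a_0a_2.
\end{align*}
Direct expansion gives
\begin{equation}\label{2.2}
a_0f(t)=A(t)^2-t^2h(t).
\end{equation}
This is Fermat's device for quartics. Its case $\nu=0$ was recently applied to integral points by
B. Grechuk and J. Agbanwa \cite{GA}.

When $h$ is separable, the equation
\begin{equation}\label{2.3}
cw^2=h(t)
\end{equation}
defines a smooth projective conic $C$. It has two rational points at infinity, given by
$w/t=\pm\mu$, and we let $P$ be one of them. In particular $C\cong\PP^1$. The map
$$\pi:C\to\PP^1,\qquad(t,w)\mapsto t\xi+\xi'$$
has degree two, and $\pi(P)=\xi$.

\begin{lemma}\label{Lem2.4}
If $h$ is separable, then every point of $\pi(C(\Q))$ is $c$-admissible.
\end{lemma}

\begin{proof}
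Write $\Q(C)=\Q(\sigma)$ with $\sigma(P)=\infty$. The poles of the function $f_i(t)$ on $C$
have even order. Let $Z$ be a closed point at which it vanishes. Then $t(Z)\ne0$, as $a_0\ne0$.
If $w(Z)=0$, then $\pi$ is ramified at $Z$ and the zero has even order. If $w(Z)\ne0$, then
\eqref{2.2} and \eqref{2.3} show that $c=(A(t)/(tw))^2$ at $Z$. Thus the residue field of $Z$
contains $\sqrt c$, and the monic irreducible polynomial in $\sigma$ defining $Z$ is a norm from
$\Q(\sqrt c)[\sigma]$. It follows that $f_i(t)\in\lambda_i\Nm_c(\Q(\sigma))$ for some
$\lambda_i\in\Q^\times$.

If the norm of $\psi\in\Q(\sqrt c)(\sigma)$ is finite and nonzero at a rational point, then so is
$\psi$, and the value of the norm lies in $\Nm_c(\Q)$. The function $f_i(t)/t^{\deg f_i}$ takes
the value $f_i(\xi)$ at $P$, so $\lambda_i\in\Nm_c(\Q)$. As $f_i$ has no rational zero, we may now
evaluate $f_i(t)$ at any affine rational point of $C$, and the lemma follows.
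\end{proof}

The next lemma is a variant of Swinnerton-Dyer's theorem \cite{SD} on pencils of conics with six
singular fibres. We prove it in the form that we need.

\begin{lemma}\label{Lem2.5}
Let $f_1,f_2,g$ be pairwise non-proportional irreducible binary quadratic forms over $\Q$, and
let $c,d\in\Q^\times$ be non-squares. Suppose that for every $v$ we are given
$\xi_v\in\PP^1(\Q_v)$ with
$$f_1(\xi_v),\,f_2(\xi_v)\in\Nm_c(\Q_v)\quad\text{and}\quad g(\xi_v)\in\Nm_d(\Q_v).$$
Then for any finite set $\Sigma$ of places there is $\eta\in\PP^1(\Q)$, arbitrarily close to
$\xi_v$ for all $v\in\Sigma$, with
$$f_1(\eta),\,f_2(\eta)\in\Nm_c(\Q)\quad\text{and}\quad g(\eta)\in\Nm_d(\Q).$$
\end{lemma}

\begin{proof}
Put $f=f_1f_2$. We may assume that $\Sigma$ contains $\infty$ and all primes below $20$, and that
for $p\notin\Sigma$ the numbers $c,d$ are units, the three forms are integral, and $fg$ is
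separable modulo $p$.

Lemma \ref{Lem2.3} gives a $c$-admissible $\xi\in\PP^1(\Q)$ as close as we wish to the $\xi_v$
with $v\in\Sigma$. Let $T$ be the finite set of primes $p\notin\Sigma$ which divide $g(\xi)$. Then
\begin{equation}\label{2.4}
g(\xi)\in\Nm_d(\Q_v)\qquad\text{for all }v\notin T,
\end{equation}
and $f(\xi)$ is a unit at each $p\in T$. For $p\in T$ there are points of $\PP^1(\Q_p)$ where
$fg$ is a unit, and these are $c$-admissible. Applying Lemma \ref{Lem2.3} again, we get a
$c$-admissible $\xi'\ne\xi$ in $\PP^1(\Q)$ such that $f(\xi')g(\xi')$ is a unit at each $p\in T$.
We carry out the above construction with $\xi$ and $\xi'$.

It remains to choose $(\nu,\mu)$ on the conic $D:\nu^2-c\mu^2=a_0a_4$, which has rational
points. For $p\in T$ the number $a_0a_4$ is a unit, so $D$ has a $\Z_p$-point with $\mu$ a unit.
Let $\gamma$ be a root of $g(t)$, and let $E=\Q(\gamma)$. By \eqref{2.2},
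$$h(\gamma)=\gamma^2(\nu-\nu_0)^2-\frac{a_0f(\gamma)}{\gamma^2},\qquad\text{where }\
\nu_0=\frac{a_0+a_1\gamma/2}{\gamma^2}.$$
We have $f(\gamma)\ne0$, and $\nu_0\ne0$ since $\gamma$ is irrational. So $h(\gamma)$, as a
polynomial in $\nu$, has two distinct roots whose sum is nonzero. The map $\nu:D\to\PP^1$ is
branched only over $\pm\sqrt{a_0a_4}$, and hence $h(\gamma)$ has a simple zero on $D$. By Lemma
\ref{Lem2.2} there is a solution of \eqref{2.1} such that $\nu\in\Z_p$ and $\mu\in\Z_p^\times$
for all $p\in T$, and $h(\gamma)/c$ is not a square in $E$. The polynomial $h/c$ has leading
coefficient $\mu^2$ and is not a square in $\Q[t]$, so it is separable.

Identify $C$ with $\PP^1$. Then $\pi$ is given by two binary quadratic forms $q_1,q_2$. The zeros
of the quartic form $G=g(q_1,q_2)$ are the four conjugates of the point
$(\gamma,\sqrt{h(\gamma)/c})$. Thus $G$ is irreducible.

We claim that $G$ takes a value in $\Nm_d(\Q_v)$ for every $v$. For $v\notin T$ it does so at $P$,
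by \eqref{2.4}. For $p\in T$, equation \eqref{2.3} has the shape $w^2=(\mu t+e)^2+e'$ with
$e,e'\in\Z_p$. Modulo $p$ it has a solution with $w\ne0$ for at least $(p-3)/2$ values of $t$. The
polynomial $g(t)$ is nonzero modulo $p$, since $g(0)=g(\xi')$. By Hensel's lemma there is
therefore a $\Z_p$-point of \eqref{2.3} at which $g(t)$ is a unit. This proves the claim.

Now Lemma \ref{Lem2.3}, applied to $G$ and $d$, gives a point $R\in C(\Q)$ close to $P$ at all
$v\in\Sigma$ with $G(R)\in\Nm_d(\Q)$. By Lemma \ref{Lem2.4}, the point $\eta=\pi(R)$ has the
required properties.
\end{proof}

\section{Proof of Theorem \ref{Th1.1}}

\begin{lemma}\label{Lem3.1}
Let $p$ be an odd prime and let $N\in\Q_p^\times$. If $p\equiv1\pmod4$ or $4\mid\ord_pN$, then
$N=x^2+y^2$ with $x,y\in\Nm_{-3}(\Q_p)$. When $N$ is a unit we may take $x,y\in\Z_p$.
\end{lemma}

\begin{proof}
It suffices to find nonzero $x,y$ of even order. These are norms if $p\ne3$, and if $p=3$ we can
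adjust their signs because $(-3,-1)_3=-1$.

If $4\mid\ord_pN$, we may assume that $N$ is a unit. Take a solution modulo $p$ with
$x\not\equiv0$. Lift $y$ to a unit or to $p^2$, and then lift $x$ by Hensel's lemma. If
$p\equiv1\pmod4$, take $y=p^{-2k}$ with $k$ large. Then $N-y^2$ is the square of an element of
order $-2k$.
\end{proof}

\medskip
\noindent{\it Proof of Theorem} \ref{Th1.1}(i). In view of \eqref{1.2}, it is enough to solve
\begin{equation}\label{3.1}
x^2+y^2=N,\qquad x,y\in\Nm_{-3}(k)
\end{equation}
for $k=\Q$. The hypotheses imply that $N=x_0^2+y_0^2$ for some $x_0,y_0\in\Q$. The circle
$x^2+y^2=N$ is parametrized by $x=f_1/g$ and $y=f_2/g$, where
$$f_1+if_2=(x_0+iy_0)(s+it)^2,\qquad g=s^2+t^2.$$
The forms $f_1,f_2$ have discriminant $4N$, which is not a square. So $f_1,f_2,g$ are irreducible,
and they are pairwise non-proportional.

Problem \eqref{3.1} is soluble over every $\Q_v$. This is clear for $v=\infty$, and Lemma
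\ref{Lem3.1} covers the odd primes. For $v=2$ we may multiply $N$ by a power of $16$, and so assume
that $N\equiv1$ or $2\pmod8$. Taking $y=4$ or $y=1$ respectively makes $N-y^2$ the square of a unit.

Let $\xi_v\in\PP^1(\Q_v)$ be the parameter of such a local solution. For almost all $p$ the
solution is integral and $f_1,g$ have no common zero modulo $p$, so that $g(\xi_p)$ is a unit.
Hence $(-3,g(\xi_v))_v=1$ for almost all $v$.

Replacing $s+it$ by $(1+i)(s+it)$ changes $(x,y)$ into $(-y,x)$, and $g$ into $2g$. Since
$(-3,-1)_2=1$ and $(-3,2)_2=-1$, this operation at $v=2$ preserves \eqref{3.1} and reverses the
sign of $(-3,g(\xi_2))_2$. We may therefore assume that
$$\prod_v(-3,g(\xi_v))_v=1.$$
By Lemma \ref{Lem2.1} there is $\lambda\in\Q^\times$ with $\lambda g(\xi_v)\in\Nm_{-3}(\Q_v)$ for
all $v$. By \eqref{3.1} the same is true of $\lambda f_1(\xi_v)$ and $\lambda f_2(\xi_v)$. Lemma
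\ref{Lem2.5} with $c=d=-3$ now yields a rational point at which $\lambda f_1$, $\lambda f_2$ and
$\lambda g$ all lie in $\Nm_{-3}(\Q)$. This point solves \eqref{3.1} over $\Q$. \qed

\medskip
For part (ii) we use the forms
\begin{gather*}
f_1=s^2+2st+2t^2,\qquad f_2=s^2-2st+2t^2,\qquad g=s^2-2t^2,\\
k_1=s^2+4st+2t^2,\qquad k_2=s^2-4st+2t^2.
\end{gather*}
No two of them have a common zero modulo a prime $p\geqslant5$. The formulas
$\alpha=(s^2+2t^2)/g$ and $\beta=2st/g$ identify $\PP^1\setminus\{g=0\}$ with the hyperbola
$\alpha^2-2\beta^2=1$. Put $u=a+b$ and $z=a-b$, and define $Q$ and $m$ by
\begin{equation}\label{3.2}
Q+m\sqrt2=(\alpha+\beta\sqrt2)(u^2+z^2+uz\sqrt2),
\end{equation}
where $\sqrt2$ is adjoined formally. Explicitly,
$$Q=\frac{2(f_1a^2+f_2b^2)}g,\qquad m=\frac{k_1a^2-k_2b^2}g.$$
Taking norms in \eqref{3.2}, we get
\begin{equation}\label{3.3}
u^4+z^4+2m^2=Q^2.
\end{equation}
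Given $\rho\in\Q^\times$ and a point $\xi=(s:t)$ with $f_1f_2g\ne0$, let $C_\xi$ denote the conic
$Q=\rho$ in the variables $a,b$.

\begin{lemma}\label{Lem3.2}
Let $\xi\in\PP^1(\Q_v)$ satisfy $f_1f_2g\ne0$. Then $C_\xi$ has a point over $\Q_v$ if and only if
\begin{equation}\label{3.4}
(2\rho,-f_1f_2)_v=(-1,g)_v.
\end{equation}
\end{lemma}

\begin{proof}
The conic is soluble exactly when $(2\rho gf_1,2\rho gf_2)_v=1$. This symbol equals
$$(2\rho gf_1,-f_1f_2)_v=(2\rho,-f_1f_2)_v\,(-1,g)_v\,(g,f_1f_2)_v\,(f_1,f_2)_v.$$
So it suffices to show that the class $(g,f_1f_2)+(f_1,f_2)$ vanishes in $\Br\Q(\PP^1)$. As the
forms have even degree, it can ramify only at their zeros. Its residue at $g=0$ is given by
$f_1f_2=8t^4$, a square in $\Q(\sqrt2)$. Its residue at $f_1=0$ is given by $gf_2=-16t^4$, a square
in $\Q(i)$, and $f_2=0$ is symmetric. By Faddeev's theorem \cite[Section 6.4]{GS} the class is
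constant, and it is trivial at $(1:0)$.
\end{proof}

\begin{lemma}\label{Lem3.3}
Let $p\geqslant7$ be a prime at which $\rho$ is a unit, and let $\xi\in\PP^1(\Q_p)$ satisfy
$f_1f_2g\ne0$. If $C_\xi$ has a point over $\Q_p$, then it has one at which $m$ is nonzero and of
even order.
\end{lemma}

\begin{proof}
{\it Case} 1. $p\nmid f_1f_2g$.

Since $f_1k_2+f_2k_1=2g^2$, the equations $Q=\rho$ and $m=0$ are equivalent to
\begin{equation}\label{3.5}
a^2=\frac{\rho k_2}{4g},\qquad b^2=\frac{\rho k_1}{4g}.
\end{equation}
Modulo $p$ the conic is smooth and has at least $p-1>4$ affine points. One of them has $m\ne0$,
and we lift it.

{\it Case} 2. $p\mid f_1$ or $p\mid f_2$.

By symmetry assume that $p\mid f_1$. Then $f_2,g,k_1,k_2$ are units. Take an affine point $(a,b)$
of $C_\xi$. If $a\notin\Z_p$, then $\ord_pb>\ord_pa$ and hence $\ord_pm=2\ord_pa$. If $a\in\Z_p$,
then $\rho g/(2f_2)$ is a square modulo $p$. So there is a point with $a=0$ and $b$ a unit, and
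there $m$ is a unit.

{\it Case} 3. $p\mid g$.

The form $f_1a^2+f_2b^2$ is unimodular and represents $\rho g/2$ over $\Q_p$, so it does so over
$\Z_p$. At such a point, the identity
$$f_1f_2(u^4+z^4)=2(f_1a^2+f_2b^2)(f_2a^2+f_1b^2)+8g^2a^2b^2$$
shows that $p\mid u^4+z^4$. By \eqref{3.3}, $m$ is a unit.
\end{proof}

\medskip
\noindent{\it Proof of Theorem} \ref{Th1.1}(ii). We may assume that $\rho$ is squarefree. By
\eqref{1.2} and \eqref{3.3}, it suffices to find a rational point with $m\in\Nm_{-3}(\Q)$ on some
conic $C_\xi$ with $\xi\in\PP^1(\Q)$.

(1) Call $\xi\in\PP^1(\Q_v)$ {\it good} if $f_1f_2\ne0$, if $g\in\Nm_{-1}(\Q_v)$, and if $C_\xi$ has
a $\Q_v$-point with $m\in\Nm_{-3}(\Q_v)$. By the implicit function theorem this is an open
condition. We first find a good point $\xi_v$ for every $v$.

At $(1:0)$ we have $f_1=f_2=g=1$, $Q=u^2+z^2$ and $m=uz$. This point is good for $v=\infty$. By
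Lemma \ref{Lem3.1} it is also good for each odd prime, apart from the divisors $p\equiv3\pmod 4$ of
$\rho$. At all these places we take $\xi_v=(1:0)$.

Let $p\equiv3\pmod4$ divide $\rho$. The curve $2m^2=-(u^4+z^4)$ has genus one, so it has a point over
$\F_p$ with $(u,z)\ne(0,0)$. There $m\ne0$, because $-1$ is not a square. Hence
$u^4+z^4+2m^2=\rho^2$ has a solution in $\Z_p$ with $m$ and $u^4+z^4$ units. After a change of sign
when $p=3$, we have $m\in\Nm_{-3}(\Q_p)$. Equation \eqref{3.2} with $Q=\rho$ now determines
$\alpha,\beta\in\Z_p$ with $\alpha^2-2\beta^2=1$. At the corresponding point $\xi_p$, the value of
$g$ is a unit since $\alpha$ is integral, and $f_1f_2\ne0$ since $-1$ is not a square. Thus $\xi_p$ is
good.

For $v=2$ write $\rho=23\kappa^2$ with $\kappa\in\Z_2^\times$. At $(2:1)$ we have
$(f_1,f_2,g)=(10,2,2)$, and $(a,b)=(3\kappa/2,\kappa/2)$ gives $Q=\rho$ and $m=16\kappa^2$. At
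$(2:-1)$ we have $(f_1,f_2,g)=(2,10,2)$, and $(a,b)=(\kappa/2,3\kappa/2)$ gives $Q=\rho$ and
$m=-16\kappa^2$. So both points are good. As $(2\rho,5)_2=-1$, we can choose $\xi_2=(2:\pm1)$ in such
a way that
$$\prod_v(2\rho,f_1(\xi_v))_v=1.$$

(2) Lemma \ref{Lem2.1} gives $\lambda\in\Q^\times$ with $\lambda f_1(\xi_v)\in\Nm_{2\rho}(\Q_v)$ for
all $v$. Since $\xi_v$ is good, \eqref{3.4} shows that $-\lambda f_2(\xi_v)\in\Nm_{2\rho}(\Q_v)$ as
well.

Take distinct primes $\ell_1,\ell_2$ which split completely in $\Q(i,\sqrt2,\sqrt3,\sqrt\rho)$. At
these primes all our norm conditions are vacuous, and every point with $f_1f_2g\ne0$ is good. For
$n=1,2$ we replace $\xi_{\ell_n}$ by a point at which $\ord_{\ell_n}k_n=1$. The other four forms are
units there.

Let $\Sigma$ consist of $\infty$ and the primes dividing $30\rho\ell_1\ell_2$. Apply Lemma
\ref{Lem2.5} to the forms $\lambda f_1,-\lambda f_2,g$ with $c=2\rho$ and $d=-1$. We obtain
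$\xi\in\PP^1(\Q)$ which is good at every $v\in\Sigma$, satisfies $\ord_{\ell_n}k_n(\xi)=1$ for
$n=1,2$, and makes both sides of \eqref{3.4} equal to $1$ for all $v$. In particular $C_\xi$ has a
rational point.

(3) Parametrize $C_\xi$ by $(a,b)=(q_1/q_0,q_2/q_0)$, where $q_0,q_1,q_2$ are binary quadratic forms.
Since $C_\xi$ is an ellipse, $q_0$ has no real zero. We have $m=G/q_0^2$ for a binary quartic form $G$
whose zeros are the four points \eqref{3.5}. The orders at $\ell_1$ and $\ell_2$ show that each of
these points generates a field of degree four. Hence $G$ is irreducible.

The form $G$ takes a value in $\Nm_{-3}(\Q_v)$ for $v\in\Sigma$ because $\xi$ is good, and for
$v\notin\Sigma$ by Lemma \ref{Lem3.3}. By Lemma \ref{Lem2.3} it takes a value in $\Nm_{-3}(\Q)$. This
completes the proof. \qed

\section{Proof of Theorem \ref{Th1.2}}

Lemma \ref{Lem2.3} with $c=-1$ gives values of a quartic form which have even order at all primes
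$p\equiv3\pmod4$. To apply Theorem \ref{Th1.1}(i) we need these orders to be multiples of four. This
involves infinitely many primes, so it does not follow from weak approximation.

\begin{lemma}\label{Lem4.1}
Let $f$ be as in Section $2$. Suppose that a $(-1)$-admissible point $\xi_v\in\PP^1(\Q_v)$ is given for
every $v$, and that $4\mid\ord_pf(\xi_p)$ for all primes $p\equiv3\pmod4$. Then for any finite set
$\Sigma$ of places there is $\eta\in\PP^1(\Q)$, arbitrarily close to $\xi_v$ for all $v\in\Sigma$, such
that
\begin{equation}\label{4.1}
4\mid\ord_pf(\eta)\qquad\text{for all primes }p\equiv3\pmod4.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ contains $\infty$ and all primes below $20$, and that $f$ is integral and
separable modulo every $p\notin\Sigma$. By Lemma \ref{Lem2.3} there is a $(-1)$-admissible
$\xi\in\PP^1(\Q)$ as close as we wish to the $\xi_v$ with $v\in\Sigma$. Let $T$ be the set of primes
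$p\equiv3\pmod4$ outside $\Sigma$ which divide $f(\xi)$. Then $\xi$ satisfies the condition in
\eqref{4.1} at all primes outside $T$, so we may assume that $T\ne\emptyset$.

By Lemma \ref{Lem2.3} again, there is a $(-1)$-admissible $\xi'\in\PP^1(\Q)$ such that $f(\xi')$ is a
unit at each $p\in T$. If $f=f_1f_2$, we also require that $\xi'$ is not a double zero of a nonzero
member of the pencil spanned by $f_1$ and $f_2$. This excludes at most two points. Form $A$ and $h$ as
in Section 2, with $c=-1$ and any solution of \eqref{2.1}.

Let $p\in T$. The vectors $\xi,\xi'$ are independent modulo $p$, and $\xi$ is a simple zero of $f$ modulo
$p$. Thus $p\mid a_4$, while $a_0$ and $a_3$ are units. From $\nu^2+\mu^2=a_0a_4$ we get
$\nu,\mu\in p\Z_p$. Hence
$$h(t)\equiv-a_0a_3t+\tfrac14a_1^2-a_0a_2\pmod p.$$
In particular the discriminant of $h$ is a unit at $p$. So $h$ is separable, and $C:-w^2=h(t)$ is a
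smooth conic with the rational point $P$. Moreover $-h(t)$ is a nonzero square modulo $p$ for
$(p-1)/2>4$ values of $t$. Therefore $C$ has a $\Z_p$-point $R_p$ at which $f(t)$ is a unit.

We claim that $A(t)$ and $f(t)$ are coprime. Since $A\ne0$ and $\deg A\leqslant2$, a common factor can
occur only if $f=f_1f_2$ and $A$ is proportional to one of the factors. Then $a_0f=AA'$ with $A'$
proportional to the other, and \eqref{2.2} reads $A(A-A')=t^2h$. As $A(0)\ne0$, it follows that
$t^2\mid A-A'$, contrary to the choice of $\xi'$. This proves the claim.

Consequently there is a finite set $\Sigma'\supseteq\Sigma\cup T$ such that, for $p\notin\Sigma'$, the
polynomials $A(t)$ and $f(t)$ are integral and coprime modulo $p$, and $a_0a_4$ is a unit. By weak
approximation on $C\cong\PP^1$, choose an affine point $(t,w)\in C(\Q)$ which is close to $R_p$ for
$p\in T$, and close to $P$ at all places of $\Sigma'\setminus T$. Put $\eta=\pi(t,w)$. Then $\eta$ is
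close to $\xi_v$ for $v\in\Sigma$, and it satisfies the condition in \eqref{4.1} at the primes of
$\Sigma'$.

Finally, let $p\equiv3\pmod4$ lie outside $\Sigma'$. If $t\notin\Z_p$, then $\ord_pf(t)=4\ord_pt$. If
$t\in\Z_p$ and $p\mid f(t)$, then the relation
$$a_0f(t)=A(t)^2+(tw)^2$$
forces $p\mid A(t)$, which is impossible. Thus \eqref{4.1} holds.
\end{proof}

\medskip
\noindent{\it Proof of Theorem} \ref{Th1.2}(i). Put $j=j(r)$. After multiplying $r$ by a power of $16$,
we may assume that $r\in\Z_2$ and $r\equiv j\pmod{16}$. If $j>5$ and $k$ is large, then
$r-(j-5)3^{-4k}$ is positive and congruent to $5$ modulo $16$. So it suffices to show that seven fourth
powers are enough when $j\leqslant5$.

Consider the form
$$f(u,z)=\frac{rz^4-u^4}2.$$
Take $\xi_\infty=(0:1)$, where $f$ is positive. For every odd prime $p$ take $\xi_p=(1:0)$, where
$f=-1/2$ is a unit. Take $\xi_2=(u_0:1)$, with
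$$u_0=\begin{cases}
\sqrt[4]{r-32}&\text{if }j=1,\\
0\ \text{or}\ 2&\text{if }j\in\{2,4\},\\
1&\text{if }j\in\{3,5\}.
\end{cases}$$
(Every element of $1+16\Z_2$ is a fourth power in $\Z_2$.) In all cases $j(2f(\xi_2))\in\{2,4\}$, and
hence $f(\xi_2)\in\Nm_{-1}(\Q_2)$.

Suppose that Lemma \ref{Lem4.1} applies to $f$ and these points. Use it with
$\Sigma=\{\infty,2,5\}$. The resulting point has the form $\eta=(u:1)$, being close to $\xi_\infty$. The
number $N=(r-u^4)/2$ is positive, and $j(2N)\in\{2,4\}$. It is not a square, since $-1/2$ is not a square
in $\Q_5$. By \eqref{4.1} and Theorem \ref{Th1.1}(i), the number $2N=r-u^4$ is a sum of six rational
fourth powers, as required.

{\it Case} 1. $r$ is not a square.

As $r>0$, the form $f$ is irreducible. All the $\xi_v$ are $(-1)$-admissible, so Lemma \ref{Lem4.1}
applies.

{\it Case} 2. $r$ is a square.

If $r$ is a fourth power there is nothing to prove. Otherwise we may assume that $r=\rho^2$ with $\rho>1$
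a squarefree integer. Since $j\leqslant5$, we have $\rho\equiv1,2,6$ or $7\pmod8$. The last of these
classes is covered by Theorem \ref{Th1.1}(ii).

For the other three, write $f=f_1f_2$ with the irreducible factors
$$f_1=\frac{\rho z^2-u^2}2,\qquad f_2=\rho z^2+u^2.$$
Both factors are positive at $\xi_\infty$, and both are units at $\xi_p$ for odd $p$. If
$\rho\equiv1\pmod8$, then $u_0$ is odd. If $\rho\equiv2$ or $6\pmod8$, we take $u_0=0$ or $u_0=2$
respectively. In each case $f_2(\xi_2)=\rho+u_0^2\equiv2\pmod8$ belongs to $\Nm_{-1}(\Q_2)$, and hence so
does $f_1(\xi_2)$. Thus Lemma \ref{Lem4.1} applies again.

This proves Theorem \ref{Th1.2}(i). \qed

\medskip
\noindent{\it Proof of Theorem} \ref{Th1.2}(ii). Put $f=F/2$. By hypothesis we can choose $\xi_\infty$ with
$f(\xi_\infty)>0$, a point $\xi_2$ with $j(2f(\xi_2))\in\{2,4\}$, and for each odd prime $p$ a point $\xi_p$
at which $f$ is a unit. Let $\ell$ be a large prime which splits completely in $\Q(i)$ and in the splitting
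field of $F$. We replace $\xi_\ell$ by a point with $\ord_\ell f(\xi_\ell)=1$. All these points are
$(-1)$-admissible.

Lemma \ref{Lem4.1} with $\Sigma=\{\infty,2,\ell\}$ gives $\eta\in\PP^1(\Q)$ such that $N=f(\eta)$ satisfies
the hypotheses of Theorem \ref{Th1.1}(i). Hence $F(\eta)=2N$ is a sum of six rational fourth powers, and we
clear denominators. As $\xi_\infty$ may be moved within an open set, infinitely many points $\eta$ arise in
this way. \qed

\end{document}
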